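\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Lsc}{L^{\rm sc}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The transition for optimal Robin cuboids]{A short proof of the transition for cuboids\\ maximizing Robin Riesz means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baur and Larson proved that unit measure cuboids maximizing Riesz means of Robin eigenvalues either degenerate or converge to the cube in the semiclassical limit, according to whether the Robin parameter lies below or above a critical multiple of the square root of the spectral parameter. We give a short, elementary and self-contained proof of this theorem, including the characterization of the critical value and the extension to almost maximizers. The main observation is that raising the Robin parameter lowers the Riesz means at least as much as shortening every side by a fixed fraction of the wavelength. This gives a semiclassical inequality with an explicit negative boundary correction, which replaces the analysis of collapsing sequences.
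\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we give a new proof of a theorem of Baur and Larson~\cite{BL1} on spectral shape optimization for Robin Laplace operators whose boundary parameter grows with the spectral parameter.

By a cuboid we mean a set $R=\prod_{i=1}^d(0,l_i)\subset\R^d$ with side lengths $l_i>0$. A sequence of cuboids is said to converge if each side length has a positive and finite limit. For $\beta>0$, let $-\Delta_R^\beta$ be the self-adjoint operator in $L^2(R)$ generated by the form
\begin{equation*}
    \int_R|\nabla u|^2\,dx+\beta\int_{\partial R}|u|^2\,d\Haus^{d-1}\,,\qquad u\in H^1(R)\,.
\end{equation*}
We write $\lambda_m(-\Delta_R^\beta)$, $m\geq1$, for its eigenvalues, ordered by size and repeated according to multiplicity. Their Riesz means of order $\gamma>0$ are
\begin{equation*}
    \Tr(-\Delta_R^\beta-\lambda)_-^\gamma:=\sum_{m\geq1}\bigl(\lambda-\lambda_m(-\Delta_R^\beta)\bigr)_+^\gamma\,,
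\end{equation*}
where $x_\pm=\max\{\pm x,0\}$. The associated semiclassical constant is
\begin{equation*}
    \Lsc_{\gamma,d}:=\frac{1}{(2\pi)^d}\int_{\R^d}(1-|\xi|^2)_+^\gamma\,d\xi=\frac{\Gamma(1+\gamma)}{(4\pi)^{d/2}\Gamma(1+\gamma+d/2)}\,.
\end{equation*}

\subsection{The asymptotic shape optimization problem}
The quantity to be optimized is the Riesz mean at fixed measure, so we put
\begin{equation*}
    M_{\gamma,d}(\lambda,\beta):=\sup\bigl\{\Tr(-\Delta_R^\beta-\lambda)_-^\gamma: R\subset\R^d\mbox{ a cuboid},\ |R|=1\bigr\}\,.
\end{equation*}
Let $\beta(\gamma,d)$ be the infimum of those $\beta>0$ for which
\begin{equation}\label{eq: Berezin}
    \Tr(-\Delta_R^{\beta\sqrt\lambda}-\lambda)_-^\gamma\leq\Lsc_{\gamma,d}|R|\lambda^{\gamma+d/2}\quad\mbox{for all cuboids }R\subset\R^d\mbox{ and all }\lambda>0\,.
\end{equation}
The result that we shall prove reads as follows.

\begin{theorem}[Baur--Larson]\label{thm: main}
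    Let $d\geq2$ and $\gamma>0$. The number $\beta^*:=\beta(\gamma+1/2,d-1)$ is positive and finite, and it has the following property. Suppose that $\lambda_j,\beta_j>0$, that $\lambda_j\to\infty$, and that $R_j\subset\R^d$ are cuboids with $|R_j|=1$ and
    \begin{equation*}
        \Tr(-\Delta_{R_j}^{\beta_j}-\lambda_j)_-^\gamma=M_{\gamma,d}(\lambda_j,\beta_j)+o(\lambda_j^{\gamma+(d-1)/2})\quad\mbox{as }j\to\infty\,.
    \end{equation*}
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item\label{itm: sub} If $\limsup_{j\to\infty}\beta_j/\sqrt{\lambda_j}<\beta^*$, then no subsequence of $\{R_j\}_{j\geq1}$ converges.
        \item\label{itm: super} If $\liminf_{j\to\infty}\beta_j/\sqrt{\lambda_j}>\beta^*$, then $R_j$ converges to the unit cube.
    \end{enumerate}
\end{theorem}

For exact maximizers and $\beta_j=\beta\sqrt{\lambda_j}$ this is the main result \cite[Theorem~1.1]{BL1}. We have stated its more general form \cite[Theorem~6.4]{BL1}, in which $\beta_j/\sqrt{\lambda_j}$ may also tend to zero or to infinity.

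Results of this kind originate in the work of Antunes and Freitas~\cite{AF} on Dirichlet eigenvalues of rectangles. That work was extended to Neumann conditions and to higher dimensions in \cite{BBG,BG,GL}, and Riesz means on convex sets are treated in~\cite{FL}. For a fixed Robin parameter, optimal rectangles degenerate~\cite{FK}. Recently, Baur and Larson~\cite{BL2} extended Theorem~\ref{thm: main} to counting functions by inserting a lattice point estimate into the argument of~\cite{BL1}. We do not consider that case, which corresponds to $\gamma=0$.

\subsection{Two-term asymptotics}
The first of our two ingredients is a qualitative two-term Weyl law. Note that $\sum_i l_i^{-1}=\Haus^{d-1}(\partial R)/(2|R|)$.

\begin{theorem}\label{thm: two-term}
    Let $d\geq1$, $\gamma>0$, and $b\in(0,\infty]$. There is a constant $c_{\gamma,d}(b)\in\R$ such that, for cuboids $R\subset\R^d$ with side lengths $l_1,\ldots,l_d$,
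    \begin{equation*}
        \frac{\Tr(-\Delta_R^{\beta\sqrt\lambda}-\lambda)_-^\gamma}{\Lsc_{\gamma,d}|R|\lambda^{\gamma+d/2}}=1+\bigl(c_{\gamma,d}(b)+o(1)\bigr)\sum_{i=1}^d\frac1{l_i\sqrt\lambda}
    \end{equation*}
    in the joint limit $\min_i l_i\sqrt\lambda\to\infty$, $\beta\to b$.
\end{theorem}

The statement is not new. It is proved with a remainder estimate in \cite[Theorem~3.1]{BL1}, and a second proof by Fourier analysis is contained in~\cite{BL2}. For $\gamma=1$ and fixed domains with $C^1$ boundary, such asymptotics are due to Frank and Geisinger~\cite{FG}. We need neither a remainder estimate nor the value of $c_{\gamma,d}(b)$, and this allows for a much shorter proof.

\subsection{A semiclassical inequality with a boundary correction}
The second ingredient says that \eqref{eq: Berezin} improves by itself as soon as $\beta$ exceeds its threshold.

\begin{theorem}\label{thm: inequality}
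    Let $d\geq1$ and $\gamma>0$. Then $0<\beta(\gamma,d)<\infty$. If $\beta>\beta(\gamma,d)$ and $\delta:=2\arctan\beta-2\arctan\beta(\gamma,d)$, then
    \begin{equation*}
        \Tr(-\Delta_R^{\beta\sqrt\lambda}-\lambda)_-^\gamma\leq\Lsc_{\gamma,d}|R|\lambda^{\gamma+d/2}\prod_{i=1}^d\Bigl(1-\frac{\delta}{l_i\sqrt\lambda}\Bigr)_+
    \end{equation*}
    for every $\lambda>0$ and every cuboid $R\subset\R^d$ with side lengths $l_1,\ldots,l_d$.
\end{theorem}

This sharpens \cite[Theorem~1.3]{BL1}, according to which the threshold is positive and finite and the inequality in \eqref{eq: Berezin} is strict above it. The Dirichlet counterpart of \eqref{eq: Berezin} is the Berezin--Li--Yau inequality \cite{Berezin,LiYau}. Dirichlet bounds with a negative boundary term can be found, for instance, in \cite{AF,GL,FL}. We are not aware of an earlier bound of this type in the present setting.

\subsection{Strategy and structure of the paper}
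Following \cite{FL}, the proof in \cite{BL1} distinguishes whether the shortest side of $R_j$ is much smaller than, comparable to, or much larger than $\lambda_j^{-1/2}$, and it uses a separate limit theorem in each regime. We return instead to the scheme of \cite{AF,GL}, where an inequality first confines the optimizers to a compact family and asymptotics are needed only within that family. The difficulty is to make this work all the way down to a threshold that is not known explicitly. The new step which achieves this is Lemma~\ref{lem: shortening}, where an excess in the Robin parameter is traded for a loss of length. A second saving comes from working with the exact counting function of an interval, rather than with approximations of its eigenvalues.

Several other ideas are borrowed. Summing over one direction at the price of raising $\gamma$ by $1/2$ is Laptev's argument~\cite{Laptev}. Its role in locating the transition, and the elongated trial cuboids used for \ref{itm: sub}, come from \cite{FL,BL1}. The symmetry argument in the proof of Theorem~\ref{thm: two-term} is a qualitative version of a step in the proof of \cite[Theorem~3.1]{BL1}. Treating a large Robin parameter as a perturbation of the Dirichlet problem, as in Lemma~\ref{lem: remainder}\ref{itm: sign}, is also the approach of \cite[Theorem~1.2]{BL2}. However, no result from any of these papers is used in our proofs.

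Section~\ref{sec: 1D} contains all that we need about intervals. Theorems~\ref{thm: two-term} and~\ref{thm: inequality} are proved in Sections~\ref{sec: asymptotics} and~\ref{sec: inequalities}, and Theorem~\ref{thm: main} in Section~\ref{sec: optimization}.

\section{The one-dimensional problem}\label{sec: 1D}

\subsection{Robin eigenvalues on an interval}
For $l,\beta>0$ and $k\geq0$ set
\begin{equation*}
    \theta_\beta(k):=\frac2\pi\arctan\frac k\beta\in[0,1)\,,\qquad\varphi_{l,\beta}(k):=\frac{lk}\pi+\theta_\beta(k)\,,
\end{equation*}
and let $\theta_\infty:=0$. The function $\varphi_{l,\beta}$ is an increasing bijection of $[0,\infty)$. For integers $n\geq1$ we can therefore define $k_n=k_n(l,\beta)$ by $\varphi_{l,\beta}(k_n)=n$. This is the standard secular equation, which also appears in the proof of \cite[Lemma~2.3]{BL1}.

\begin{lemma}\label{lem: spectrum}
    For $l,\beta>0$ and $n\geq1$ we have $\lambda_n(-\Delta_{(0,l)}^\beta)=k_n^2$. Moreover,
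    \begin{equation}\label{eq: cells}
        \frac{\pi(n-1)}l<k_n<\frac{\pi n}l
    \end{equation}
    and
    \begin{equation}\label{eq: count}
        \#\{n:k_n\leq1\}\leq\frac{l}{2\arctan\beta}\,.
    \end{equation}
\end{lemma}

\begin{proof}
    All eigenvalues are positive, because the form is positive definite. For $k>0$, the solutions of $-u''=k^2u$ with $u'(0)=\beta u(0)$ are the multiples of $u(x)=\sin(kx+\alpha)$, where $\alpha=\arctan(k/\beta)$. For this function
    \begin{equation*}
        u'(l)+\beta u(l)=\sqrt{k^2+\beta^2}\,\sin(kl+2\alpha)\,,
    \end{equation*}
    which vanishes exactly when $\varphi_{l,\beta}(k)$ is an integer. This identifies the spectrum, and \eqref{eq: cells} follows from $0<\theta_\beta(k_n)<1$. Finally, if $k_n\leq1$, then $n\leq l/\pi+\theta_\beta(1)\leq l/\pi+n\theta_\beta(1)$. Since $1-\theta_\beta(1)=\frac2\pi\arctan\beta$, this gives \eqref{eq: count}.
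\end{proof}

The next lemma is the key observation of the paper.

\begin{lemma}\label{lem: shortening}
    Let $0<\beta_0<\beta$ and $\delta_0:=2\arctan\beta-2\arctan\beta_0$. If $k_n(l,\beta)\leq1$, then $l>\delta_0$ and
    \begin{equation*}
        k_n(l-\delta_0,\beta_0)\leq k_n(l,\beta)\,.
    \end{equation*}
\end{lemma}

\begin{proof}
    By \eqref{eq: count}, $l\geq2\arctan\beta>\delta_0$. With $k=k_n(l,\beta)\leq1$ we have
    \begin{equation*}
        \theta_{\beta_0}(k)-\theta_\beta(k)=\frac2\pi\int_{\beta_0}^\beta\frac{k\,dy}{y^2+k^2}\geq\frac2\pi\int_{\beta_0}^\beta\frac{k\,dy}{y^2+1}=\frac{\delta_0k}\pi\,.
    \end{equation*}
    Hence $\varphi_{l-\delta_0,\beta_0}(k)\geq\varphi_{l,\beta}(k)=n$, which is the assertion.
\end{proof}

\subsection{Riesz means on an interval}
For $\mu\in[0,1]$ we denote the error in Weyl's law by
\begin{equation*}
    E_\gamma(l,\beta,\mu):=\Tr(-\Delta_{(0,l)}^\beta-\mu)_-^\gamma-\Lsc_{\gamma,1}\,l\,\mu^{\gamma+1/2}\,.
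\end{equation*}

\begin{lemma}\label{lem: remainder}
    Let $\gamma>0$.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item\label{itm: size} $|E_\gamma(l,\beta,\mu)|\leq\mu^\gamma$ for all $l,\beta>0$ and $\mu\in[0,1]$.
        \item\label{itm: sign} There is a $B_\gamma<\infty$ such that $E_\gamma(l,\beta,\mu)\leq0$ for all $\beta\geq B_\gamma$, $l>0$, and $\mu\in[0,1]$.
        \item\label{itm: limit} Let $b\in(0,\infty]$. As $l\to\infty$ and $\beta\to b$, the function $E_\gamma(l,\beta,\cdot)$ converges uniformly on $[0,1]$ to a continuous function $e_{\gamma,b}$ with $e_{\gamma,b}(0)=0$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Write $t=\sqrt\mu$, $\varphi=\varphi_{l,\beta}$, and $\{y\}=y-\lfloor y\rfloor$. The function $w(s):=2\gamma s(1-s^2)^{\gamma-1}$ is a probability density on $(0,1)$ satisfying $\int_a^1w(s)\,ds=(1-a^2)^\gamma$ and $\int_0^1sw(s)\,ds=\pi\Lsc_{\gamma,1}$. Since $\#\{n:k_n\leq k\}=\lfloor\varphi(k)\rfloor$, it follows that
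    \begin{equation}\label{eq: E formula}
        E_\gamma(l,\beta,\mu)=\mu^\gamma\int_0^1w(s)\Bigl(\lfloor\varphi(ts)\rfloor-\frac{lts}\pi\Bigr)\,ds\,.
    \end{equation}

    \smallskip
    \noindent{\it Part 1: Proof of \ref{itm: size}.} The expression in parentheses equals $\theta_\beta(ts)-\{\varphi(ts)\}$, which lies in $(-1,1)$.

    \smallskip
    \noindent{\it Part 2: Proof of \ref{itm: sign}.} We compare with the Dirichlet problem on the interval extended at each end by the classical extrapolation length $1/\beta$. Put $x=(l+2/\beta)t/\pi$, so that $\varphi(ts)\leq xs$. If $x\leq1$, then $\lfloor\varphi(ts)\rfloor=0$ for $s<1$ and there is nothing to prove. If $x>1$, we use
    \begin{equation*}
        \lfloor\varphi(ts)\rfloor-\frac{lts}\pi\leq\lfloor xs\rfloor-\frac{lts}\pi\leq\frac2{\pi\beta}-\{xs\}\,.
    \end{equation*}
    Choose $\varepsilon\in(0,1)$, depending only on $\gamma$, such that $\int_Aw\leq1/2$ whenever $|A|\leq2\varepsilon$. The set of $s\in(0,1)$ with $\{xs\}<\varepsilon$ is covered by $\lceil x\rceil\leq2x$ intervals of length $\varepsilon/x$. Therefore $\int_0^1w(s)\{xs\}\,ds\geq\varepsilon/2$, and we can take $B_\gamma=4/(\pi\varepsilon)$.

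    \smallskip
    \noindent{\it Part 3: Proof of \ref{itm: limit}.} With $\psi(y):=\{y\}-1/2$, formula \eqref{eq: E formula} becomes
    \begin{equation*}
        E_\gamma(l,\beta,\mu)=\mu^\gamma\int_0^1w(s)\Bigl(\theta_\beta(ts)-\frac12\Bigr)\,ds-\mu^\gamma\int_0^1w(s)\psi(\varphi(ts))\,ds\,.
    \end{equation*}
    Let $e_{\gamma,\beta}(\mu)$ be the first term on the right, which is defined also for $\beta=\infty$. It is continuous in $\mu$ and vanishes at $0$. It converges uniformly to $e_{\gamma,b}$ as $\beta\to b$, because $|\theta_\beta-\theta_b|\leq|\beta^{-1}-b^{-1}|$ on $[0,1]$.

    The second term is at most $\mu^\gamma$ in absolute value. It therefore suffices to show, for each $t_0>0$, that $\int_0^1w(s)\psi(\varphi(ts))\,ds\to0$ as $l\to\infty$, uniformly in $t\in[t_0,1]$ and $\beta>0$. Since $|\psi|\leq1/2$ and step functions are dense in $L^1(0,1)$, we may replace $w$ by the indicator function of an interval. The integral of $\psi$ over any interval is at most $1/8$ in absolute value. Using $l/\pi=\varphi'-\theta_\beta'$, we thus find for $0\leq p<q$ that
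    \begin{equation*}
        \frac l\pi\biggl|\int_p^q\psi(\varphi(k))\,dk\biggr|\leq\biggl|\int_{\varphi(p)}^{\varphi(q)}\psi(y)\,dy\biggr|+\frac12\int_p^q\theta_\beta'(k)\,dk\leq\frac18+\frac12<1\,.
    \end{equation*}
    So the integral of $s\mapsto\psi(\varphi(ts))$ over any subinterval of $(0,1)$ is at most $\pi/(lt_0)$ in absolute value, which completes the proof.
\end{proof}

\section{Two-term asymptotics on cuboids}\label{sec: asymptotics}

For a cuboid $R\subset\R^d$ define
\begin{equation*}
    \rho_\gamma(R,\beta):=\frac{\Tr(-\Delta_R^\beta-1)_-^\gamma}{\Lsc_{\gamma,d}|R|}\,.
\end{equation*}
Nothing is lost by fixing the spectral parameter, since by scaling
\begin{equation}\label{eq: scaling}
    \Tr(-\Delta_R^{\beta\sqrt\lambda}-\lambda)_-^\gamma=\Lsc_{\gamma,d}|R|\lambda^{\gamma+d/2}\rho_\gamma(\sqrt\lambda R,\beta)\,.
\end{equation}
By separation of variables, the eigenvalues of $-\Delta_R^\beta$ are the numbers $\sum_{i=1}^dk_{n_i}(l_i,\beta)^2$ with $n_1,\ldots,n_d\geq1$. In particular, $\rho_\gamma(R,\beta)$ is non-increasing in $\beta$ and symmetric in the side lengths.

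By \eqref{eq: cells}, each cell of the grid in $(0,\infty)^d$ with mesh sizes $\pi/l_1,\ldots,\pi/l_d$ contains exactly one of the points $(k_{n_i}(l_i,\beta))_{i=1}^d$. Sums over the spectrum are therefore Riemann sums. More precisely, if $f\in C([0,1])$ and $f(0)=0$, then
\begin{equation}\label{eq: Riemann}
    \frac1{|R|}\sum_{m\geq1}f\bigl((1-\lambda_m(-\Delta_R^\beta))_+\bigr)\to\frac1{(2\pi)^d}\int_{\R^d}f\bigl((1-|\xi|^2)_+\bigr)\,d\xi\quad\mbox{as }\min_il_i\to\infty\,,
\end{equation}
uniformly in $\beta>0$. For $f(\mu)=\mu^\gamma$ this says that $\rho_\gamma(R,\beta)\to1$.

The following lemma removes one side of a cuboid. To include $d=1$, we regard a point as a zero-dimensional cuboid of measure $1$ whose only eigenvalue is $0$. As $\Lsc_{\gamma,0}=1$, it has $\rho_\gamma=1$ for all $\gamma$.

\begin{lemma}\label{lem: one side}
    Let $d\geq1$ and $\gamma,\beta>0$. Let $R=R'\times(0,l)\subset\R^d$ be a cuboid and put $\mu_m:=(1-\lambda_m(-\Delta_{R'}^\beta))_+$. Then
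    \begin{equation}\label{eq: one side identity}
        \rho_\gamma(R,\beta)=\rho_{\gamma+1/2}(R',\beta)+\frac1l\cdot\frac1{\Lsc_{\gamma,d}|R'|}\sum_{m:\,\mu_m>0}E_\gamma(l,\beta,\mu_m)\,,
    \end{equation}
    and the sum has at most $(2\arctan\beta)^{1-d}|R'|$ terms. In particular, with a constant $C$ depending only on $\gamma$, $d$, and $\beta$,
    \begin{equation}\label{eq: one side bound}
        |\rho_\gamma(R,\beta)-\rho_{\gamma+1/2}(R',\beta)|\leq\frac Cl\,.
    \end{equation}
\end{lemma}

\begin{proof}
    Separation of variables gives
    \begin{equation*}
        \Tr(-\Delta_R^\beta-1)_-^\gamma=\sum_{m:\,\mu_m>0}\Tr(-\Delta_{(0,l)}^\beta-\mu_m)_-^\gamma=\sum_{m:\,\mu_m>0}\bigl(\Lsc_{\gamma,1}\,l\,\mu_m^{\gamma+1/2}+E_\gamma(l,\beta,\mu_m)\bigr)\,.
    \end{equation*}
    Dividing by $\Lsc_{\gamma,d}|R|=\Lsc_{\gamma,1}\Lsc_{\gamma+1/2,d-1}\,l\,|R'|$ yields \eqref{eq: one side identity}. The number of terms is bounded by applying \eqref{eq: count} to each side of $R'$. Then \eqref{eq: one side bound} follows from Lemma~\ref{lem: remainder}\ref{itm: size}.
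\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: two-term}]
    By \eqref{eq: scaling} we may take $\lambda=1$. Write $R=R'\times(0,l_d)$, and let $\min_il_i\to\infty$ and $\beta\to b$. By Lemma~\ref{lem: remainder}\ref{itm: limit} and the bound on the number of terms in Lemma~\ref{lem: one side},
    \begin{equation*}
        \frac1{|R'|}\sum_{m:\,\mu_m>0}E_\gamma(l_d,\beta,\mu_m)=\frac1{|R'|}\sum_{m:\,\mu_m>0}e_{\gamma,b}(\mu_m)+o(1)\,.
    \end{equation*}
    The right-hand side has a limit depending only on $\gamma$, $d$, and $b$. For $d=1$ the limit is $e_{\gamma,b}(1)$, and for $d\geq2$ it exists by \eqref{eq: Riemann}. Thus \eqref{eq: one side identity} shows that, for some $c'=c'(\gamma,d,b)$,
    \begin{equation*}
        \rho_\gamma(R,\beta)=\rho_{\gamma+1/2}(R',\beta)+\frac{c'+o(1)}{l_d}\,.
    \end{equation*}
    This proves the theorem for $d=1$. Let $d\geq2$ and assume that the theorem holds in dimension $d-1$ for all positive orders. With $c=c_{\gamma+1/2,d-1}(b)$ we obtain
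    \begin{equation*}
        \rho_\gamma(R,\beta)=1+(c+o(1))\sum_{i=1}^{d-1}\frac1{l_i}+\frac{c'+o(1)}{l_d}\,.
    \end{equation*}
    The left-hand side takes the same value for the side lengths $(l,\ldots,l,2l)$ and $(2l,l,\ldots,l)$. Comparing the coefficients of $1/l$ as $l\to\infty$ gives $c'=c$, which completes the induction.
\end{proof}

\begin{remark}
    Although we shall not use it, the proof also gives the constant. With $\sigma=\gamma+(d-1)/2$ we have $c_{\gamma,d}(b)=c_{\sigma,1}(b)=e_{\sigma,b}(1)/\Lsc_{\sigma,1}$. For $b<\infty$ an integration by parts turns this into
    \begin{equation*}
        c_{\gamma,d}(b)=\frac1{2\Lsc_{\sigma,1}}\biggl(\frac4\pi\int_0^1(1-s^2)^\sigma\frac b{b^2+s^2}\,ds-1\biggr)\,,
    \end{equation*}
    in agreement with \cite[Theorem~1.2]{BL1}.
\end{remark}

\section{Semiclassical inequalities on cuboids}\label{sec: inequalities}

By \eqref{eq: scaling}, the statement \eqref{eq: Berezin} means that $\rho_\gamma(R,\beta)\leq1$ for all cuboids $R\subset\R^d$. By monotonicity in $\beta$, it is true for every $\beta>\beta(\gamma,d)$, and by definition it is false for every $\beta<\beta(\gamma,d)$.

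\begin{proof}[Proof of Theorem~\ref{thm: inequality}]
    We prove the three assertions in turn.

    \smallskip
    \noindent{\it Step 1: The threshold is positive.} For the unit cube $Q$, a constant trial function gives $\lambda_1(-\Delta_Q^\beta)\leq2d\beta$. Since $\Lsc_{\gamma,d}\leq\pi^{-d}$, we get $\rho_\gamma(Q,\beta)\geq\pi^d(1-2d\beta)_+^\gamma>1$ for all small $\beta$.

    \smallskip
    \noindent{\it Step 2: The threshold is finite.} Let $\beta\geq\max_{0\leq i<d}B_{\gamma+i/2}$. By \eqref{eq: one side identity} and Lemma~\ref{lem: remainder}\ref{itm: sign}, $\rho_\gamma(R,\beta)\leq\rho_{\gamma+1/2}(R',\beta)$. After removing all $d$ sides in this way we are left with a point, so $\rho_\gamma(R,\beta)\leq1$.

    \smallskip
    \noindent{\it Step 3: The boundary correction.} By scaling we may take $\lambda=1$. Fix $\beta_0\in(\beta(\gamma,d),\beta)$ and let $\delta_0$ be as in Lemma~\ref{lem: shortening}. Consider a non-zero term of
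    \begin{equation*}
        \Tr(-\Delta_R^\beta-1)_-^\gamma=\sum_{n_1,\ldots,n_d\geq1}\Bigl(1-\sum_{i=1}^dk_{n_i}(l_i,\beta)^2\Bigr)_+^\gamma\,;
    \end{equation*}
    if there is none, the claim is trivial. In such a term $k_{n_i}(l_i,\beta)\leq1$ for all $i$. By Lemma~\ref{lem: shortening}, all $l_i$ exceed $\delta_0$, and the term does not decrease when each pair $(l_i,\beta)$ is replaced by $(l_i-\delta_0,\beta_0)$. With $R_0=\prod_{i=1}^d(0,l_i-\delta_0)$ it follows that
    \begin{equation*}
        \Tr(-\Delta_R^\beta-1)_-^\gamma\leq\Tr(-\Delta_{R_0}^{\beta_0}-1)_-^\gamma\leq\Lsc_{\gamma,d}\prod_{i=1}^d(l_i-\delta_0)\,,
    \end{equation*}
    where the second inequality holds because $\beta_0>\beta(\gamma,d)$. It remains to let $\beta_0$ decrease to $\beta(\gamma,d)$.
\end{proof}

\section{The behavior of almost maximizers}\label{sec: optimization}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
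    By Theorem~\ref{thm: inequality}, $0<\beta^*<\infty$. Put
    \begin{equation*}
        h_j:=\lambda_j^{-1/2}\,,\qquad b_j:=h_j\beta_j\,,\qquad F_j(R):=\rho_\gamma(h_j^{-1}R,b_j)\,.
    \end{equation*}
    By \eqref{eq: scaling}, the assumption on $R_j$ takes the form
    \begin{equation}\label{eq: almost max}
        F_j(R_j)=\sup_{|R|=1}F_j(R)+o(h_j)\,.
    \end{equation}

    \smallskip
    \noindent{\it Part 1: Proof of \ref{itm: sub}.} Fix $\beta$ with $\limsup_jb_j<\beta<\beta^*$. By the definition of $\beta^*$ there is a cuboid $R'\subset\R^{d-1}$ with $\rho_{\gamma+1/2}(R',\beta)>1$. Let $P_j=R'\times(0,h_j^{-d}/|R'|)$, so that $|h_jP_j|=1$. By \eqref{eq: almost max}, monotonicity in the Robin parameter, and \eqref{eq: one side bound},
    \begin{equation*}
        \liminf_{j\to\infty}F_j(R_j)\geq\liminf_{j\to\infty}F_j(h_jP_j)\geq\lim_{j\to\infty}\rho_\gamma(P_j,\beta)=\rho_{\gamma+1/2}(R',\beta)>1\,.
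    \end{equation*}
    Along a convergent subsequence of $\{R_j\}_{j\geq1}$, however, \eqref{eq: Riemann} would give $F_j(R_j)\to1$. Hence there is no such subsequence.

    \smallskip
    \noindent{\it Part 2: Proof of \ref{itm: super}.} It is enough to show that every subsequence has a further subsequence converging to the unit cube $Q$. We may therefore assume that $b_j\to b\in(\beta^*,\infty]$ and that $b_j\geq\beta$ for all $j$, with some fixed $\beta>\beta^*$. By symmetry we may also label the sides of all cuboids so that $l_1\leq\ldots\leq l_d$.

    Let $R=R'\times(0,l_d)$ have unit measure, so that $l_d\geq1$. We lower the Robin parameter from $b_j$ to $\beta$, remove the longest side by \eqref{eq: one side bound}, and apply Theorem~\ref{thm: inequality} in dimension $d-1$ with order $\gamma+1/2$. This gives constants $C,\delta>0$, independent of $R$ and $j$, such that
    \begin{equation}\label{eq: upper}
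        F_j(R)\leq\rho_{\gamma+1/2}(h_j^{-1}R',\beta)+\frac{Ch_j}{l_d}\leq\Bigl(1-\frac{\delta h_j}{l_1}\Bigr)_++Ch_j\,.
    \end{equation}
    Next, write $c=c_{\gamma,d}(b)$ and $S(R)=\sum_{i=1}^dl_i^{-1}$. By Theorem~\ref{thm: two-term},
    \begin{equation}\label{eq: expansion}
        F_j(P_j)=1+cS(P)h_j+o(h_j)\quad\mbox{for every convergent sequence of cuboids }P_j\to P\,.
    \end{equation}

    For a fixed unit measure cuboid $R$, \eqref{eq: upper} and \eqref{eq: expansion} imply that $cS(R)\leq C-\delta/l_1$. Choosing $R$ with $l_1<\delta/C$ shows that $c<0$.

    By \eqref{eq: almost max}, and \eqref{eq: expansion} applied to the cube,
    \begin{equation}\label{eq: lower}
        F_j(R_j)\geq F_j(Q)+o(h_j)=1+cd\,h_j+o(h_j)\,.
    \end{equation}
    We compare this with \eqref{eq: upper} for $R=R_j$. For large $j$ the positive part in \eqref{eq: upper} cannot vanish, so the shortest side $l_1^{(j)}$ of $R_j$ satisfies
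    \begin{equation*}
        \frac\delta{l_1^{(j)}}\leq C-cd+o(1)\,.
    \end{equation*}
    As $|R_j|=1$, all side lengths stay in a compact subset of $(0,\infty)$, and a subsequence of $\{R_j\}_{j\geq1}$ converges to a unit measure cuboid $R_\infty$. Now \eqref{eq: expansion} and \eqref{eq: lower} give $cS(R_\infty)\geq cd$, that is, $S(R_\infty)\leq d$. By the equality case of the inequality between arithmetic and geometric means, $R_\infty=Q$.
\end{proof}

\end{document}
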